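\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Clim}{Clim}

\title[Return times and disjointness from ELF systems]{Return times and
disjointness of interval exchange transformations from ELF systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given that almost every interval exchange transformation
with a permutation of type W is disjoint from all ELF automorphisms. This
includes the theorem of Brzykcy and Fr\k{a}czek on symmetric permutations
of an odd number of intervals. The proof rests on Kac's formula for an
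invariant finitely additive measure with integer values.
\end{abstract}

\maketitle

\section{Introduction}
An ergodic automorphism has the ELF property of Fr\k{a}czek and
Lema\'nczyk \cite{Fr-Le1} if every weak limit of its powers is the Markov
operator of an ergodic self-joining. Mixing automorphisms have this
property, and so do ergodic Gaussian automorphisms and ergodic Poisson
suspensions (see \cite{De-Fr-Le-Pa}).

Disjointness from ELF systems was studied for flows in
\cite{Fr-Le1,Fr-Le2} and for automorphisms in \cite{De-Fr-Le-Pa}. The last
paper treats typical interval exchange transformations (IETs) for some
special permutations, among them the symmetric permutation
\[
\tau_m^{sym}=\begin{pmatrix}1&2&\ldots&m\\ m&m-1&\ldots&1\end{pmatrix}
\]
with $m=3$. The main theorem of Brzykcy and Fr\k{a}czek
\cite[Theorem~6.3]{Br-Fr} states that, for odd $m\geq5$, almost every IET
with permutation $\tau_m^{sym}$, or with certain other permutations of its
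Rauzy class, is disjoint from all ELF automorphisms. Their method is to
produce a single weak limit of powers of $T$ that dominates positive
multiples of both $Id$ and $T^{\pm1}$. This requires two recurrence words
with a prescribed difference of population vectors. The words are found by
computer for $m=5$, passed to larger $m$ by induction, and carried to
typical IETs by perturbation estimates. Chaika \cite{Ch} proved that any
given ergodic automorphism is disjoint from almost every IET, but his
exceptional set depends on the automorphism.

In this paper we prove the disjointness for almost every IET with any
permutation of type W (see Theorem~\ref{main}), a class containing all the
permutations of \cite[Theorem~6.3]{Br-Fr}. The idea is to use several
sequences of times instead of one. A function coming from an ergodic
joining with an ELF system is rigid along \emph{every} partial rigidity
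sequence of $T$, and the rigidity sequences of a function can be added and
subtracted. So it is enough to write $1$ as a signed sum of boundedly many
partial rigidity times. Kac's formula does this, when it is applied to an
invariant finitely additive measure which takes only the values $0,\pm1$ on
intervals. No special orbits, paths in Rauzy graphs, perturbations or
special flows enter the argument. Besides textbook facts we use only the
ergodicity of typical IETs and the recurrence of Rauzy induction, both of
which are used in \cite{Br-Fr} as well.

Several ingredients come from earlier work. Lemma~\ref{compose} is the
mechanism behind the disjointness criteria of \cite{Fr-Le2,De-Fr-Le-Pa}; we
include a direct proof. Obtaining partial rigidity by inducing twice is
Katok's idea \cite{Ka}. Identity (\ref{kac}) is a version, for an arbitrary
interval, of the relation between the heights of Rauzy towers that Veech
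\cite{Ve3} used to prove weak mixing. The same feature of type W
permutations is exploited in \cite{Bo-No}, and by Robertson \cite{Ro} to
exclude rigid functions for linearly recurrent IETs. Invariant finitely
additive measures of IETs, in that case continuous ones, appear in
\cite{Bu}.

Theorem~6.3 of \cite{Br-Fr} also asserts that the two recurrence words
exist. Although we do not need them, we construct them explicitly in
Section~\ref{words}, and so recover the whole statement (see
Theorem~\ref{final}).

\section{Preliminaries}
\subsection{Joinings}
The standard facts recalled here can be found in \cite{Gl}. All functions
are real. Let $T$ and $S$ be ergodic automorphisms of standard probability
spaces $(X,\mu)$ and $(Y,\nu)$. We write $Tg=g\circ T$ and $Sf=f\circ S$. A
\emph{joining} is a $T\times S$-invariant measure $\rho$ on $X\times Y$
with marginals $\mu$ and $\nu$. The automorphisms are \emph{disjoint} if
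$\mu\otimes\nu$ is their only joining. By ergodic decomposition, it
suffices to check this for ergodic joinings.

The formula $\langle\Phi f,g\rangle=\int g(x)f(y)\,d\rho(x,y)$ identifies
joinings with the \emph{Markov operators} $\Phi:L^2(Y)\to L^2(X)$ (positive
operators with $\Phi1=1$ and $\Phi^*1=1$) that satisfy $T\Phi=\Phi S$. They
are contractions, they map bounded functions to bounded functions, and they
form a set $\mathcal J(T,S)$ which is compact and metrizable in the weak
operator topology. An inequality $\rho\geq\alpha\rho'$ between joinings is
equivalent to $\Phi\geq\alpha\Phi'$, that is, to $\Phi f\geq\alpha\Phi'f$
for all $f\geq0$. Operators of ergodic joinings are called
\emph{indecomposable}.

\begin{notation}
For bounded functions $f$ on $Y$ and $g$ on $X$ put $f_k=f\cdot S^kf$ and
$g_k=g\cdot T^kg$. We write
$\Clim a_k=\lim_{N\to\infty}\frac1N\sum_{k=1}^Na_k$.
\end{notation}

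\begin{lemma}\label{test}
An operator $\Phi\in\mathcal J(T,S)$ is indecomposable if and only if
\[
\Clim\langle\Phi f_k,g_k\rangle=\langle\Phi f,g\rangle^2
\quad\text{for all bounded } f,g.
\]
\end{lemma}
\begin{proof}
Let $H(x,y)=g(x)f(y)$. Then
$\langle\Phi f_k,g_k\rangle=\int H\cdot H\circ(T\times S)^k\,d\rho$. By the
mean ergodic theorem, the Ces\`aro limit equals $\int\bar H^2\,d\rho$,
where $\bar H$ is the projection of $H$ onto the invariant functions. On
the other hand $\langle\Phi f,g\rangle=\int\bar H\,d\rho$. So the equality
holds exactly when $\bar H$ is constant. The functions $H$ span a dense
subspace of $L^2(\rho)$, and the lemma follows.
\end{proof}

\subsection{ELF automorphisms}
\begin{definition}[see \cite{Fr-Le1}]
Let $W(S)$ be the weak closure of $\{S^n:n\in\Z\}$. An ergodic automorphism
$S$ is \emph{ELF} if every element of $W(S)$ is indecomposable.
\end{definition}

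\begin{lemma}\label{compose}
If $S$ is ELF, $Q\in W(S)$ and $\Phi\in\mathcal J(T,S)$ is indecomposable,
then $\Phi Q$ is indecomposable.
\end{lemma}
\begin{proof}
If $S^{r_n}\to Q$, then the operators $S^{-r_n}Q\in W(S)$ converge to
$Q^*Q$. Hence $Q^*Q$, $Q$ and $Id$ are all indecomposable. Let $f,g$ be
bounded and put $u=Qf$. By Lemma~\ref{test}, each of the three inner
products in
\[
\|Qf_k-u_k\|^2=\langle Q^*Qf_k,f_k\rangle-2\langle Qf_k,u_k\rangle
+\langle u_k,u_k\rangle
\]
has Ces\`aro limit $\|u\|^4$. Thus $\Clim\|Qf_k-u_k\|^2=0$. Since the $g_k$
are uniformly bounded, the Cauchy--Schwarz inequality and Lemma~\ref{test}
for $\Phi$ give
\[
\Clim\langle\Phi Qf_k,g_k\rangle=\Clim\langle\Phi u_k,g_k\rangle
=\langle\Phi Qf,g\rangle^2.
\]
By Lemma~\ref{test} again, $\Phi Q$ is indecomposable.
\end{proof}

\section{Interval exchange transformations}
\subsection{Basic facts}
All intervals are of the form $[a,b)$, and $\mu$ is now Lebesgue measure.
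For $m\geq2$ let $S_m^0$ be the set of irreducible permutations of
$\{1,\ldots,m\}$, those which preserve no set $\{1,\ldots,k\}$ with
$1\le k<m$. Let $\Lambda_m$ be the simplex of positive vectors
$\lambda=(\lambda_1,\ldots,\lambda_m)$ with sum $1$. Put $\beta_0=0$,
$\beta_i=\lambda_1+\ldots+\lambda_i$ and $\Delta_i=[\beta_{i-1},\beta_i)$.
The IET $T=T_{\lambda,\pi}$ is the bijection of $[0,1)$ that translates
each $\Delta_i$ so that it becomes the $\pi(i)$-th interval from the left.

The \emph{infinite distinct orbit condition} (IDOC) says that the orbits of
$\beta_1,\ldots,\beta_{m-1}$ are infinite and pairwise disjoint. For
$\pi\in S_m^0$ it holds for almost every $\lambda$, and it implies that all
forward and all backward orbits are dense (see \cite{Ke}). The first return
time to an interval takes finitely many values (see
\cite[Chapter~5]{Co-Fo-Si}).

Assume the IDOC. Partition each $\Delta_j$ according to the itinerary of a
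point until its first return to $\Delta_j$. The atoms, which we call
\emph{cells}, are the nonempty sets
\[
\Delta_{w_0}\cap T^{-1}\Delta_{w_1}\cap\ldots\cap T^{-k}\Delta_{w_k},
\qquad k\geq1,\quad w_0=w_k=j,\quad w_1,\ldots,w_{k-1}\neq j.
\]
They are intervals, and there are finitely many of them. Let
$\gamma(\lambda,\pi)>0$ be the length of the shortest cell, over all $j$.
The function $\gamma$ is Borel, since the length of each displayed set is a
Borel function of $\lambda$.

\subsection{Rauzy induction}
We need only the following description (see \cite{Ve2,Vi}). To an IET
$T=T_{\lambda,\pi}$ with the IDOC, Rauzy induction assigns intervals
$[0,t_n)$ with $t_n\to0$. The first return map $T_{(n)}$ to $[0,t_n)$ is an
exchange of $m$ intervals $\Delta^{(n)}_1,\ldots,\Delta^{(n)}_m$ and
satisfies the IDOC. The return time has a constant value $h^{(n)}_j$ on
$\Delta^{(n)}_j$, and the sets
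\begin{equation}\label{towers}
T^l\Delta^{(n)}_j,\qquad 1\leq j\leq m,\quad 0\leq l<h^{(n)}_j,
\end{equation}
are intervals which partition $[0,1)$. Rescaled to $[0,1)$, the map
$T_{(n)}$ has parameters $P^n(\lambda,\pi)$, where $P$ is the normalized
Rauzy map on $\Lambda_m\times S^0_m$.

\begin{theorem}[\cite{Ve2}]\label{conservative}
The map $P$ is conservative: Lebesgue almost every point of a Borel set
$E\subset\Lambda_m\times S_m^0$ returns to $E$ infinitely often.
\end{theorem}

\begin{theorem}[\cite{Ma}, \cite{Ve2}]\label{ergodic}
For each $\pi\in S_m^0$ and almost every $\lambda\in\Lambda_m$, the IET
$T_{\lambda,\pi}$ is ergodic with respect to $\mu$.
\end{theorem}

\subsection{Permutation $\eta_\pi$ and Kac's formula}
Veech \cite{Ve2} attached to $\pi\in S_m^0$ the permutation $\eta_\pi$ of
$\{0,\ldots,m\}$ given by
\[
\eta_\pi(i)=\pi^{-1}(\pi(i)+1)-1,\qquad\text{where }\pi(0)=0,\
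\pi(m+1)=m+1.
\]
Its meaning is as follows. With the convention $T(1)=1$, we have
$T\beta_{\eta_\pi(0)}=0$, and the right endpoint of $T\Delta_i$ is
$T\beta_{\eta_\pi(i)}$ for $1\leq i\leq m$.

\begin{definition}[see \cite{Ch-No}]
A permutation $\pi\in S_m^0$ is of \emph{type W} if $0$ and $m$ lie in
different cycles of $\eta_\pi$.
\end{definition}

\begin{remark}\label{typeW}
For a cycle $C$ of $\eta_\pi$ define $b(C)\in\Z^m$ by
$b(C)_i=\chi_C(i-1)-\chi_C(i)$. The class $\widetilde S^0_m$ of
\cite{Br-Fr} consists of those $\pi\in S^0_m$ for which the entries of
every $b(C)$ add up to $\pm1$. This sum is $\chi_C(0)-\chi_C(m)$, so all
members of $\widetilde S_m^0$ are of type W. For $\pi=\tau_m^{sym}$ we have
$\eta_\pi(i)\equiv i-2\pmod{m+1}$. If $m$ is odd, the cycles are therefore
the set $C_0$ of even numbers and the set of odd numbers. Thus
$\tau_m^{sym}\in\widetilde S_m^0$ and $b(C_0)=(1,-1,\ldots,-1,1)$.
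\end{remark}

\begin{lemma}\label{kaclemma}
Let $\pi$ be of type W and let $T=T_{\lambda,\pi}$ satisfy the IDOC.
Suppose that an interval $K\subset[0,1)$ is partitioned into intervals
$K_1,\ldots,K_s$, and that the first return time to $K$ equals $r_i$ on
$K_i$. Then
\begin{equation}\label{kac}
1=\varepsilon_1r_1+\ldots+\varepsilon_sr_s\quad\text{for some }
\varepsilon_i\in\{-1,0,1\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $C$ be the cycle of $\eta_\pi$ containing $0$, so that $m\notin C$. Let
$\chi:[0,1]\to\{0,1\}$ be the indicator of the union of the two-sided
orbits of the points $\beta_i$, $i\in C$. Then $\chi\circ T=\chi$,
$\chi(0)=1$ and $\chi(1)=0$. The point $\beta_0$ lies on the orbit of
$\beta_{\eta_\pi(0)}$, and $\eta_\pi(0)\in C\setminus\{0\}$ by
irreducibility. So the IDOC shows that $\chi(\beta_i)=1$ if and only if
$i\in C$. In particular $\chi(\beta_{\eta_\pi(i)})=\chi(\beta_i)$ for all
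$i$.

Define a finitely additive function $\omega$ on finite unions of intervals
by
\[
\omega([a,b))=\chi(a)-\chi(b).
\]
The image of an interval $[a,b)\subset\Delta_i$ is $[Ta,Tb)$ if
$b<\beta_i$, and $[Ta,T\beta_{\eta_\pi(i)})$ if $b=\beta_i$. In both cases
the value of $\omega$ is unchanged. Hence $\omega$ is $T$-invariant.

Every backward orbit meets $K$, so the sets $T^lK_i$ with $1\leq i\leq s$
and $0\leq l<r_i$ partition $[0,1)$. Therefore
$1=\omega([0,1))=\sum_i\omega(K_i)\,r_i$, and $\omega(K_i)\in\{-1,0,1\}$.
\end{proof}

\section{Disjointness from ELF systems}
\subsection{A criterion}
For an automorphism $T$ of $([0,1),\mu)$ and $c,\delta>0$, consider the set
of partial rigidity times
\[
D(c,\delta)=\bigl\{r\in\Z:\ \mu\{x:|T^rx-x|\leq\delta\}\geq c\bigr\}.
\]

\begin{proposition}\label{criterion}
Let $T$ be an ergodic automorphism of $([0,1),\mu)$. Suppose that there are
$c,M>0$ such that, for every $\delta>0$, the number $1$ is a sum of at most
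$M$ terms $\pm r$ with $r\in D(c,\delta)$. Then $T$ is disjoint from every
ELF automorphism.
\end{proposition}
\begin{proof}
Let $S$ be ELF and let $\Phi\in\mathcal J(T,S)$ be indecomposable. Fix
$f\in L^2(Y)$, and put $F=\Phi f$ and $d(r)=\|T^rF-F\|$. Then $d(-r)=d(r)$
and $d(r+r')\leq d(r)+d(r')$. By the hypothesis, for each $n$ there is
$r_n\in D(c,1/n)$ with
\begin{equation}\label{lower}
d(1)\leq M\,d(r_n).
\end{equation}
Pass to a subsequence along which $T^{r_n}\to R$ and $S^{r_n}\to Q$ weakly.
Then $R\Phi=\Phi Q$.

The self-joining $\rho$ corresponding to $R$ is the weak limit, on
$[0,1]^2$, of the distributions of $(x,T^{r_n}x)$. So it gives mass at
least $c$ to each closed set $\{|x-x'|\leq\delta\}$, $\delta>0$, and hence
some mass $\alpha\geq c$ to the diagonal. Its restriction to the diagonal
is a $T$-invariant measure dominated by $\mu$, which by ergodicity equals
$\alpha\mu$. Thus $R\geq\alpha\,Id$, and
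\[
\Phi Q=R\Phi\geq\alpha\Phi.
\]
By Lemma~\ref{compose}, both $\Phi Q$ and $\Phi$ correspond to ergodic
joinings. Distinct ergodic measures are mutually singular, so $R\Phi=\Phi$.
Consequently
\[
d(r_n)^2=2\|F\|^2-2\langle T^{r_n}F,F\rangle\to
2\|F\|^2-2\langle RF,F\rangle=0.
\]
Now (\ref{lower}) gives $TF=F$, so $\Phi f$ is the constant $\int f\,d\nu$.
As $f$ was arbitrary, $\Phi$ corresponds to $\mu\otimes\nu$.
\end{proof}

\subsection{Disjointness theorems}
\begin{theorem}\label{individual}
Let $\pi$ be of type W, and let $T=T_{\lambda,\pi}$ be ergodic and satisfy
the IDOC. If $\limsup_{n\to\infty}\gamma(P^n(\lambda,\pi))>0$, then $T$ is
disjoint from every ELF automorphism.
\end{theorem}
\begin{proof}
Choose $c>0$ such that $\gamma(P^n(\lambda,\pi))\geq c$ for infinitely many
$n$, and take such an $n$. Let $K=\Delta_j^{(n)}$ be the base of the
tallest tower in (\ref{towers}), and let $h$ be its height. The towers fill
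$[0,1)$, so $ht_n\geq1$.

Let $K_1,\ldots,K_s$ be the cells of $T_{(n)}$ contained in $K$. Each has
length at least $ct_n$, so $s\leq1/c$. The first return time of $T$ to $K$
is constant on $K_i$: if the itinerary of $K_i$ under $T_{(n)}$ is
$w_0\ldots w_k$, this time is
$r_i=h^{(n)}_{w_0}+\ldots+h^{(n)}_{w_{k-1}}$.

Let $x=T^ly$ with $y\in K_i$ and $0\leq l<h$. Both $x$ and
$T^{r_i}x=T^l(T^{r_i}y)$ lie in $T^lK$, which is an interval of length at
most $t_n$. Such points $x$ form a set of measure
$h\mu(K_i)\geq cht_n\geq c$. Hence $r_i\in D(c,t_n)$ for every $i$.

By Lemma~\ref{kaclemma}, the number $1$ is a sum of at most $1/c$ terms
$\pm r_i$. Since $t_n$ can be taken arbitrarily small,
Proposition~\ref{criterion} applies.
\end{proof}

\begin{theorem}\label{main}
If $\pi\in S_m^0$ is of type W, then for almost every $\lambda\in\Lambda_m$
the IET $T_{\lambda,\pi}$ is disjoint from every ELF automorphism.
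\end{theorem}
\begin{proof}
The sets $\{\gamma>1/k\}$, $k\geq1$, cover almost all of
$\Lambda_m\times S_m^0$. Applying Theorem~\ref{conservative} to each of
them, we get $\limsup_n\gamma\circ P^n>0$ almost everywhere. The IDOC and
ergodicity (Theorem~\ref{ergodic}) also hold almost everywhere, so
Theorem~\ref{individual} applies.
\end{proof}

\begin{remark}
An IET of periodic type has a finite $P$-orbit, satisfies the IDOC and is
uniquely ergodic (see \cite{Ve1}). So Theorem~\ref{individual} covers every
IET of periodic type whose permutation is of type W. The example in
\cite[Section~5]{Br-Fr} is one of them.
\end{remark}

\section{Recurrence words}\label{words}
The proof of disjointness is complete. This section deals with the
auxiliary combinatorial assertion of \cite[Theorem~6.3]{Br-Fr}. Here IETs
may act on intervals of any length.

The language $\mathcal L(T)$ consists of the words $w=w_1\ldots w_k$ for
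which some point $x$ satisfies $T^{i-1}x\in\Delta_{w_i}$ for
$1\leq i\leq k$. A word $w$ is a \emph{recurrence word} if
$ww_1\in\mathcal L(T)$. Its length is denoted by $|w|$, and its
\emph{population vector} $l(w)\in\Z^m$ counts the occurrences of each
letter.

Let $U_1$ be the identity of $[0,1)$, regarded as an exchange of one
interval. For $m\geq2$ let $U_m$ be the IET of $[0,3^{m-1})$ with
permutation $\tau^{sym}_m$ and lengths $(2\cdot3^{m-2},\ldots,6,2,1)$.

\begin{lemma}\label{explicit}
For each $m\geq1$ there are nonempty words $u_m,v_m\in\mathcal L(U_m)$ with
$l(u_m)-l(v_m)=(1,-1,\ldots,(-1)^{m-1})$. For odd $m\geq3$ they can be
chosen to be recurrence words.
\end{lemma}
\begin{proof}
Let $L=3^{m-1}$. The orbit of $y\in[0,L)$ under $U_{m+1}$ begins with $y$,
$y+L$, $y+2L$, $U_my$. For $w=w_1\ldots w_k\in\mathcal L(U_m)$ put
$w_i'=w_i+1$ and
\[
w^*=w_1'\,11\,w_2'\,11\ldots11\,w_k'.
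\]
Then $11\,w^*\,11\in\mathcal L(U_{m+1})$ and $l(w^*)=(2|w|-2,\,l(w))$.
Start from $u_1=11$ and $v_1=1$, and set
\[
(u_{m+1},v_{m+1})=
\begin{cases}
(11\,v_m^*\,1,\ u_m^*)&\text{if $m$ is odd},\\
(11\,v_m^*,\ 1\,u_m^*)&\text{if $m$ is even}.
\end{cases}
\]
By induction, $|u_m|-|v_m|$ is $1$ for odd $m$ and $0$ for even $m$. In
both cases $l(u_{m+1})-l(v_{m+1})=(1,\,l(v_m)-l(u_m))$, as required. If $m$
is even, both new words begin with $1$ and stay in $\mathcal L(U_{m+1})$
when $1$ is appended.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem~6.3]{Br-Fr}}]\label{final}
Let $m\geq3$ be odd.
\begin{itemize}
\item[(i)] Some IET with permutation $\tau_m^{sym}$ satisfies the IDOC and
has recurrence words $u,v$ with $l(u)-l(v)=b(C_0)$.
\item[(ii)] Let $\pi\in\widetilde S_m^0$, whether or not it lies in the
Rauzy class of $\tau_m^{sym}$. For almost every $\lambda\in\Lambda_m$, the
IET $T_{\lambda,\pi}$ is disjoint from every ELF automorphism. In
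particular this holds for $\pi=\tau_m^{sym}$.
\end{itemize}
\end{theorem}
\begin{proof}
The map $U_m$ permutes the intervals $[i,i+1)$ with integer endpoints by
translations. Hence the words $u_m1$ and $v_m1$ code orbit segments in
$\frac12+\Z$, which avoid the endpoints of the exchanged intervals. By
continuity, both words stay in the language when the lengths are changed
slightly. Almost every choice of the new lengths gives the IDOC, and (i)
follows. Part (ii) is Theorem~\ref{main} combined with Remark~\ref{typeW}.
\end{proof}

\begin{remark}
Lemma~\ref{explicit} also avoids a gap in the inductive step of the arXiv
version of \cite{Br-Fr}. That step identifies the symmetric IET with
lengths $(\lambda_1,\ldots,\lambda_{m-2})$ with the IET that has lengths
$(0,\lambda_1,\ldots,\lambda_{m-2},0)$ and permutation
$(m-1,1,m-2,\ldots,3,m,2)$. However, the second map is the identity on
$[0,\lambda_1)$ and the first is not.
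\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo-No} M. Boshernitzan and A. Nogueira, \emph{Generalized
eigenfunctions of interval exchange maps}, Ergodic Theory Dynam. Systems
\textbf{24} (2004), 697--705.

\bibitem{Br-Fr} J. Brzykcy and K. Fr\k{a}czek, \emph{Disjointness of
interval exchange transformations from systems of probabilistic origin},
arXiv:0908.0140 (2009). Statement numbers refer to this version.

\bibitem{Bu} A. I. Bufetov, \emph{Limit theorems for translation flows},
Ann. of Math. (2) \textbf{179} (2014), 431--499.

\bibitem{Ch} J. Chaika, \emph{Every ergodic transformation is disjoint from
almost every interval exchange transformation}, Ann. of Math. (2)
\textbf{175} (2012), 237--253.

\bibitem{Ch-No} J. Chaves and A. Nogueira, \emph{Spectral properties of
interval exchange transformations}, Monatsh. Math. \textbf{134} (2001),
89--102.

\bibitem{Co-Fo-Si} I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai,
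\emph{Ergodic Theory}, Springer, New York, 1982.

\bibitem{De-Fr-Le-Pa} Y. Derriennic, K. Fr\k{a}czek, M. Lema\'nczyk and
F. Parreau, \emph{Ergodic automorphisms whose weak closure of off-diagonal
measures consists of ergodic self-joinings}, Colloq. Math. \textbf{110}
(2008), 81--115.

\bibitem{Fr-Le1} K. Fr\k{a}czek and M. Lema\'nczyk, \emph{A class of
special flows over irrational rotations which is disjoint from mixing
flows}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1083--1095.

\bibitem{Fr-Le2} K. Fr\k{a}czek and M. Lema\'nczyk, \emph{On disjointness
properties of some smooth flows}, Fund. Math. \textbf{185} (2005),
117--142.

\bibitem{Gl} E. Glasner, \emph{Ergodic Theory via Joinings}, Math. Surveys
Monogr. 101, Amer. Math. Soc., Providence, 2003.

\bibitem{Ka} A. Katok, \emph{Interval exchange transformations and some
special flows are not mixing}, Israel J. Math. \textbf{35} (1980),
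301--310.

\bibitem{Ke} M. Keane, \emph{Interval exchange transformations}, Math. Z.
\textbf{141} (1975), 25--31.

\bibitem{Ma} H. Masur, \emph{Interval exchange transformations and measured
foliations}, Ann. of Math. (2) \textbf{115} (1982), 169--200.

\bibitem{Ro} D. Robertson, \emph{Mild mixing of certain interval-exchange
transformations}, Ergodic Theory Dynam. Systems \textbf{39} (2019),
248--256.

\bibitem{Ve1} W. A. Veech, \emph{Interval exchange transformations},
J. Analyse Math. \textbf{33} (1978), 222--272.

\bibitem{Ve2} W. A. Veech, \emph{Gauss measures for transformations on the
space of interval exchange maps}, Ann. of Math. (2) \textbf{115} (1982),
201--242.

\bibitem{Ve3} W. A. Veech, \emph{The metric theory of interval exchange
transformations I. Generic spectral properties}, Amer. J. Math.
\textbf{106} (1984), 1331--1359.

\bibitem{Vi} M. Viana, \emph{Ergodic theory of interval exchange maps},
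Rev. Mat. Complut. \textbf{19} (2006), 7--100.

\end{thebibliography}
\end{document}
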